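\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,array}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\Sph}{\mathbb{S}^{2}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Elog}{\mathcal{E}_{\log}}
\newcommand{\Esp}[1]{\mathrm{E}\left[#1\right]}
\newcommand{\ii}{\mathbf{i}}

\begin{document}

\title[The Diamond ensemble by hand]{The Diamond ensemble: a short computation by hand of its logarithmic energy}
\author{Claude}
\date{Autonomous unpublished manuscript}


\subjclass[2020]{31C12, 31C20, 41A60, 52A40.}

\keywords{Logarithmic energy, Diamond ensemble, midpoint rule.}

\begin{abstract}
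We give a short, self-contained proof of the theorem of Beltr\'an and Etayo on the expected logarithmic energy of the quasioptimal Diamond ensemble on $\Sph$, with error term $O(\sqrt N)$. The exact coefficient of $N$, originally obtained by computer algebra, comes out of one elementary antiderivative.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and main results}

Few explicit families of well-distributed points on the sphere have a logarithmic energy that is known up to the linear term. The Diamond ensemble of Beltr\'an and Etayo \cite{BE} is one of them. The purpose of this paper is to compute its energy briefly and entirely by hand.

\subsection{Logarithmic energy and Smale's 7th problem}
For $\omega_N=\{x_1,\ldots,x_N\}\subset\Sph$ let
\[
\Elog(\omega_N)=-\sum_{i\neq j}\log\|x_i-x_j\|,
\]
and let $m_N$ be the minimum of this quantity. Smale \cite{Smale} asked for a fast algorithm producing $N$ points with energy at most $m_N+O(\log N)$. B\'etermin and Sandier \cite{BS} proved that
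\[
m_N=W_{\log}(\Sph)\,N^2-\frac12\,N\log N+C_{\log}\,N+o(N),\qquad W_{\log}(\Sph)=\frac12-\log2,
\]
for a constant $C_{\log}\leq-0.0556053\ldots$ Equality was conjectured in \cite{BHS}, and a proof is announced in the preprint \cite{OAI}.

\subsection{Explicit constructions}
The spherical ensemble \cite{AZ} and the zeros of random elliptic polynomials \cite{ABS} match the first two terms of $m_N$ on average, but their linear terms are positive. Regular polygons inscribed in parallels, an idea going back to \cite{RSZ}, do much better. The Diamond ensemble is of this type. So are two recent families: the terraced points of \cite{Kabra}, whose analysis rests on a locality assumption, and the Pearl ensemble of Gariboldi and Gigante. For the latter, \cite[Section 1.1]{Kabra} reports a proved linear coefficient which is about $-0.0493$ in our normalization. We know that work only through this account and have not compared its method with ours.

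\subsection{Main result: the energy of the Diamond ensemble}
The quasioptimal Diamond ensemble is a random set of $N=239m^2+2$ points, $m\geq1$, whose definition we recall in Section \ref{sec:quasi}. The following is \cite[Theorem 1.1]{BE}, with $O(\sqrt N)$ in place of $o(N)$.

\begin{thm}\label{thm:main}
The quasioptimal Diamond ensemble has expected logarithmic energy
\[
W_{\log}(\Sph)\,N^2-\frac12\,N\log N+c_\diamond\,N+O(\sqrt N),
\]
where $c_\diamond=-0.04922209145\ldots$ is given by
\begin{multline*}
14340\,c_\diamond=19120\log239-2270\log227-1460\log73-265\log53-1935\log43\\
-930\log31-1710\log19-1938\log17+19825\log13+1750\log7\\
-4250\log5-131307\log3+56586\log2-7170.
\end{multline*}
\end{thm}

The proof in \cite{BE} first reduces the energy to single sums by a long rearrangement. It then treats these sums as trapezoidal rules in the index of the parallel, and applies the Euler--Maclaurin formula on each linear piece of the construction. The resulting integrals and derivatives depend on $m$ and are evaluated with {\tt Maxima}. The extension to arbitrary $N$ in \cite{BEL} takes the same route, using SageMath, and has error $O(\sqrt N\log N)$.

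We use the height as the variable. The main sum is then one midpoint rule, with unequal steps, for a function of the form $s\log s$. The integral that it approximates depends only on $N$ and yields the quadratic term at once. What remains is an ordinary Riemann sum of a function that does not depend on $m$ and has a short primitive. Neither the Euler--Maclaurin formula nor computer algebra is needed, and the rearrangement is replaced by a count of pairs.

Several ingredients have appeared before, although we prove everything that we use. Proposition \ref{prop:exact} is equivalent to \cite[Theorem 2.6]{BE}. The average \eqref{eq:pair} is \cite[Proposition 2.2]{BE}, in the factored form of \cite[Lemma 5.3]{BEMO}. The description of the heights as averages of equally spaced heights is in \cite[Section 2.2]{Kabra}. The midpoint rule was used in \cite{BEMO,BL} to compare the potentials of a parallel and of a band, in order to bound condition numbers. Riemann sums similar to ours occur in the study of the Riesz $2$-energy in \cite{LG}.

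\subsection{Structure of the paper}
Section \ref{sec:general} states an exact formula for the energy of polygons on parallels. Section \ref{sec:diamond} describes the Diamond ensemble by means of a profile and gives its linear coefficient in closed form. In Section \ref{sec:examples} we evaluate that coefficient and obtain Theorem \ref{thm:main}. Section \ref{sec:proofs} contains the two proofs postponed from Sections \ref{sec:general} and \ref{sec:diamond}.

\section{Polygons on parallels and a formula for their average energy}\label{sec:general}

We write the points of $\Sph\subset\mathbb{C}\times\R$ as
\[
x(u,\theta)=\left(2\sqrt{u(1-u)}\,e^{\ii\theta},\,1-2u\right),\qquad 0\leq u\leq1.
\]
Let $r_1,\ldots,r_p$ be positive integers, and let $r_0=r_{p+1}=1$ account for the poles. Put $N=r_0+\cdots+r_{p+1}$ and $n=N-1$. For $0\leq j\leq p+1$ define
\begin{equation}\label{eq:aj}
a_j=\sum_{k=0}^{j-1}r_k+\frac{r_j-1}{2},\qquad\text{so that}\qquad n-a_j=\sum_{k=j+1}^{p+1}r_k+\frac{r_j-1}{2}.
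\end{equation}

\begin{defn}\label{def:omega}
Let $u_j=a_j/n$, and let $\theta_0,\ldots,\theta_{p+1}$ be independent and uniform in $[0,2\pi]$. The random set $\Omega(r_1,\ldots,r_p)$ consists of the $N$ points
\[
x\left(u_j,\,\theta_j+\frac{2\pi l}{r_j}\right),\qquad 0\leq j\leq p+1,\quad 1\leq l\leq r_j.
\]
\end{defn}

We have $0=u_0<u_1<\cdots<u_{p+1}=1$. The set is thus made of the two poles and, for $1\leq j\leq p$, a randomly rotated regular $r_j$-gon at height
\[
z_j=1-2u_j=1-\frac{1+r_j+2\sum_{k=1}^{j-1}r_k}{N-1}.
\]
These are the heights used in \cite{BE}. If the points are labeled $0,\ldots,n$ from north to south, then $a_j$ is the mean label on parallel $j$.

\begin{prop}\label{prop:exact}
Let $\phi(s)=s\log(s/n)$. If $r_j=r_{p+1-j}$ for all $j$, then
\[
\Esp{\Elog(\Omega(r_1,\ldots,r_p))}=-Nn\log2-\sum_{j=1}^pr_j\log r_j-2\sum_{j=1}^pr_j\,\phi(a_j).
\]
\end{prop}

\section{The Diamond ensemble}\label{sec:diamond}

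\subsection{The construction from a profile}
Each of the examples in \cite[Section 4]{BE} is obtained by dilating a fixed piecewise linear function.

\begin{defn}\label{def:diamond}
Let $L$ be a positive integer. A \emph{profile} is a continuous function $\rho:[0,L]\to\R$ which is positive on $(0,L)$, satisfies $\rho(0)=0$ and $\rho(t)=\rho(L-t)$, and is affine with integer slope $\beta_k$ on $[k-1,k]$ for $1\leq k\leq L$. For an integer $m\geq2/L$, the \emph{Diamond ensemble} with profile $\rho$ is $\diamond(N)=\Omega(r_1,\ldots,r_p)$, where
\[
p=Lm-1,\qquad r_j=m\,\rho(j/m)\quad(1\leq j\leq p).
\]
\end{defn}

Put
\[
R(t)=\int_0^t\rho(s)\,ds,\qquad S=R(L),\qquad B=\max_k|\beta_k|.
\]
Since $\rho$ is affine between consecutive multiples of $1/m$, adding areas of trapezoids gives $m^2R(j/m)=r_1+\cdots+r_{j-1}+r_j/2$ for $1\leq j\leq p$, and $m^2S=r_1+\cdots+r_p$. Hence
\begin{equation}\label{eq:scaling}
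a_j=m^2R(j/m)+\frac12\quad(1\leq j\leq p),\qquad N=Sm^2+2.
\end{equation}
Integrating $(\rho^2)'\leq2B\rho$ we also get
\begin{equation}\label{eq:bound}
\rho^2\leq2BR\quad\text{on }[0,L].
\end{equation}

\subsection{An asymptotic formula for the expected energy}
From now on $0\log0=0$, and implied constants depend only on the profile.

\begin{thm}\label{thm:profile}
For every profile $\rho$, as $m\to\infty$,
\[
\Esp{\Elog(\diamond(N))}=W_{\log}(\Sph)\,N^2-\frac12\,N\log N+c(\rho)\,N+O(\sqrt N),
\]
where
\[
c(\rho)=\log2-1+\frac12\log S+\frac1S\int_0^LF(t)\,dt,\qquad F=\frac{\rho^3}{12R}-\rho\log\rho.
\]
\end{thm}

The integral can be computed on all the pieces at once.

\begin{cor}\label{cor:closed}
If no slope $\beta_k$ is zero, then
\begin{equation}\label{eq:closed}
c(\rho)=\log2-\frac12+\frac12\log S-\frac1S\sum_{k=1}^L\left[\frac{\beta_k}{6}\,R\log R+\frac{\rho^2\log\rho}{2\beta_k}\right]_{t=k-1}^{t=k}.
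\end{equation}
\end{cor}

\begin{proof}
Let $H_k$ be the function in brackets and let $G=\frac R2+\frac{\rho^2}{12}(1+\log R)$. On $(k-1,k)$ we have $R'=\rho$ and $\rho'=\beta_k$, so
\[
G'=\frac\rho2+\frac{\beta_k\rho}{6}(1+\log R)+\frac{\rho^3}{12R},\qquad
H_k'=\frac\rho2+\frac{\beta_k\rho}{6}(1+\log R)+\rho\log\rho.
\]
Thus $F=G'-H_k'$. The function $G$ is continuous, tends to $0$ at $t=0$ by \eqref{eq:bound}, and equals $S/2$ at $t=L$. Therefore $\int_0^LF=S/2-\sum_k[H_k]_{k-1}^k$.
\end{proof}

\section{Concrete examples}\label{sec:examples}

\subsection{A simple example}
Take $L=2$ and slopes $K,-K$, with $K$ a positive integer. Then $\rho(1)=K$, $R(1)=K/2$ and $S=K$. The sum in \eqref{eq:closed} equals $K\log K-\frac{K^2}{6}\log2$, so
\[
c(\rho)=\log2-\frac12-\frac12\log K+\frac K6\log2,
\]
in agreement with \cite[Theorem 4.1]{BE}.

\subsection{The quasioptimal example: proof of Theorem \ref{thm:main}}\label{sec:quasi}
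The \emph{quasioptimal Diamond ensemble} of \cite[Section 4.3]{BE} is the one with $L=14$ and
\[
(\beta_1,\ldots,\beta_{14})=(6,6,5,4,3,2,1,-1,-2,-3,-4,-5,-6,-6).
\]
The values of $\rho$ and $R$ at the endpoints and at the corners are:
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|ccccccccccccc}
t&0&2&3&4&5&6&7&8&9&10&11&12&14\\\hline
\rho&0&12&17&21&24&26&27&26&24&21&17&12&0\\
R&0&12&\frac{53}{2}&\frac{91}{2}&68&93&\frac{239}{2}&146&171&\frac{387}{2}&\frac{425}{2}&227&239
\end{array}
\]
In particular $S=239$ and $N=239m^2+2$. By Theorem \ref{thm:profile} we only have to check that $c(\rho)=c_\diamond$. Multiplying \eqref{eq:closed} by $60S=14340$ gives
\begin{equation}\label{eq:XY}
14340\,c(\rho)=14340\log2-7170+7170\log239-X-Y,
\end{equation}
where
\[
X=10\sum_{k=1}^{14}\beta_k\big[R\log R\big]_{k-1}^k,\qquad
Y=30\sum_{k=1}^{14}\frac1{\beta_k}\big[\rho^2\log\rho\big]_{k-1}^k.
\]
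In $X$, the value of $R\log R$ at a corner $k$ has weight $10(\beta_k-\beta_{k+1})$. This is $20$ at $k=7$ and $10$ at the other corners. The endpoint $14$ has weight $-60$. Hence
\begin{multline*}
X=120\log12+265\log\tfrac{53}2+455\log\tfrac{91}2+680\log68+930\log93+2390\log\tfrac{239}2\\
+1460\log146+1710\log171+1935\log\tfrac{387}2+2125\log\tfrac{425}2\\
+2270\log227-14340\log239.
\end{multline*}
In $Y$, the terms $k$ and $15-k$ are equal, so we double the first seven. The value of $\rho^2\log\rho$ at $k=2,\ldots,6$ then has weight $60(1/\beta_k-1/\beta_{k+1})=-2,-3,-5,-10,-30$, and its value at $7$ has weight $60$. Hence
\[
Y=-288\log12-867\log17-2205\log21-5760\log24-20280\log26+43740\log27.
\]
We now factor the arguments of the logarithms, using $91=7\cdot13$, $68=2^2\cdot17$, $93=3\cdot31$, $146=2\cdot73$, $171=3^2\cdot19$, $387=3^2\cdot43$ and $425=5^2\cdot17$. The primes $227,73,53,43,31,19,5$ occur in one term each, and their logarithms appear in \eqref{eq:XY} with coefficients
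\[
-2270,\quad-1460,\quad-265,\quad-1935,\quad-930,\quad-1710,\quad-4250.
\]
The other coefficients are:
\begin{align*}
\log239:&\quad 7170-2390+14340=19120,\\
\log17:&\quad -680-2125+867=-1938,\\
\log13:&\quad -455+20280=19825,\\
\log7:&\quad -455+2205=1750,\\
\log3:&\quad -(120+930+3420+3870)+(288+2205+5760-131220)=-131307,\\
\log2:&\quad 14340-(240-265-455+1360-2390+1460-1935-2125)\\
&\qquad+(576+17280+20280)=56586.
\end{align*}
Together with the constant $-7170$, this is the expression in Theorem \ref{thm:main}.\qed

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proof of Proposition \ref{prop:exact}}
Squaring both sides, one checks that
\[
\|x(u,\theta)-x(v,\theta')\|=2\left|\sqrt{v(1-u)}-\sqrt{u(1-v)}\,e^{\ii(\theta-\theta')}\right|.
\]
If $u<v$, the first square root is the larger one. When $\theta-\theta'$ is uniform modulo $2\pi$, the mean value property of the harmonic function $\log|\cdot|$ therefore gives
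\begin{equation}\label{eq:pair}
\Esp{\log\|x(u,\theta)-x(v,\theta')\|}=\log2+\frac12\log v+\frac12\log(1-u).
\end{equation}
This covers all pairs of points at different heights, poles included.

For $1\leq j\leq p$, parallel $j$ has radius $2\sqrt{u_j(1-u_j)}$. Since $\prod_{l=1}^{r-1}|1-e^{2\pi\ii l/r}|=r$, the sum of the logarithms of the distances over its ordered pairs is
\[
r_j\log r_j+r_j(r_j-1)\left(\log2+\frac12\log u_j+\frac12\log(1-u_j)\right).
\]
Apart from the term $r_j\log r_j$, these pairs thus also contribute the right-hand side of \eqref{eq:pair}, with $u=v=u_j$.

Now add over all $Nn$ ordered pairs. The term $\frac12\log u_j$ comes from the $2r_j\sum_{k<j}r_k$ pairs joining parallel $j$ to a higher point, and from the $r_j(r_j-1)$ pairs within parallel $j$. By \eqref{eq:aj}, the total coefficient of $\log u_j$ is $r_ja_j$. In the same way, that of $\log(1-u_j)$ is $r_j(n-a_j)$. The poles enter only through $\log(1-u_0)=\log u_{p+1}=0$. So the expected energy is
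\[
-Nn\log2-\sum_{j=1}^pr_j\log r_j-\sum_{j=1}^pr_j\big(\phi(a_j)+\phi(n-a_j)\big).
\]
Finally, $r_j=r_{p+1-j}$ implies $n-a_j=a_{p+1-j}$, so the two halves of the last sum are equal.\qed

\subsection{Proof of Theorem \ref{thm:profile}}
We need the error of the midpoint rule for $\phi$ on one interval.

\begin{lem}\label{lem:mid}
If $0<r\leq2a$, then
\[
\left|\int_{a-r/2}^{a+r/2}\phi(s)\,ds-r\,\phi(a)-\frac{r^3}{24a}\right|\leq\frac{r^4}{64a^2}.
\]
\end{lem}

\begin{proof}
For $|y|\leq1$ we have $\phi(a+ay)=(1+y)\phi(a)+a(1+y)\log(1+y)$ and
\[
\left|(1+y)\log(1+y)-y-\frac{y^2}{2}\right|=\left|\sum_{k\geq3}\frac{(-y)^k}{k(k-1)}\right|\leq\frac{|y|^3}{2}.
\]
Substitute $s=a+ay$ and integrate over $|y|\leq r/(2a)$; the terms linear in $y$ cancel.
\end{proof}

By \eqref{eq:aj}, the intervals $[a_j-r_j/2,\,a_j+r_j/2]$ with $1\leq j\leq p$ are adjacent and their union is $[\frac12,\,n-\frac12]$. The integral of $\phi$ over this union is
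\[
\int_0^n\phi(s)\,ds+O(\log n)=-\frac{n^2}{4}+O(\log n).
\]
Put $b_j=m^2R(j/m)=a_j-\frac12$. By \eqref{eq:bound} we have $r_j^2\leq2Bb_j\leq2Ba_j$, so the error in Lemma \ref{lem:mid} is $O(1)$ on each of the $p=O(m)$ intervals. Summing,
\[
-2\sum_{j=1}^pr_j\,\phi(a_j)=\frac{n^2}{2}+\sum_{j=1}^p\frac{r_j^3}{12a_j}+O(m).
\]
On the right we may replace $a_j$ by $b_j$, because
\[
0\leq\frac{r_j^3}{b_j}-\frac{r_j^3}{a_j}=\frac{r_j^3}{2a_jb_j}\leq\frac{r_j^4}{2b_j^2}\leq2B^2.
\]
Since $r_j^3/(12b_j)-r_j\log r_j=mF(j/m)-r_j\log m$, Proposition \ref{prop:exact} becomes
\begin{equation}\label{eq:last}
\Esp{\Elog(\diamond(N))}=\frac{n^2}{2}-Nn\log2-(N-2)\log m+m\sum_{j=1}^pF(j/m)+O(m).
\end{equation}

By \eqref{eq:bound}, $F$ is continuous on $[0,L]$ once we set $F(0)=0$; also $F(L)=0$. It has bounded variation, since $\rho\log\rho$ is piecewise monotone and
\[
\left(\rho^3/R\right)'=3\rho'\,(\rho^2/R)-(\rho^2/R)^2
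\]
is bounded, again by \eqref{eq:bound}. Its Riemann sums of step $1/m$ are therefore within $O(1/m)$ of its integral. Using $n=N-1$ and $m^2=(N-2)/S$ from \eqref{eq:scaling}, the terms of \eqref{eq:last} are
\begin{align*}
\frac{n^2}{2}-Nn\log2&=W_{\log}(\Sph)\,N^2+(\log2-1)N+\frac12,\\
-(N-2)\log m&=-\frac12\,N\log N+\frac N2\log S+O(\log N),\\
m\sum_{j=1}^pF(j/m)&=\frac NS\int_0^LF(t)\,dt+O(\sqrt N).
\end{align*}
Adding these three lines proves the theorem.\qed

\begin{thebibliography}{99}

\bibitem{AZ} K. Alishahi and M. Zamani, \emph{The spherical ensemble and uniform distribution of points on the sphere}, Electron. J. Probab. \textbf{20} (2015), no.~23.

\bibitem{ABS} D. Armentano, C. Beltr\'an and M. Shub, \emph{Minimizing the discrete logarithmic energy on the sphere: the role of random polynomials}, Trans. Amer. Math. Soc. \textbf{363} (2011), 2955--2965.

\bibitem{BE} C. Beltr\'an and U. Etayo, \emph{The Diamond ensemble: a constructive set of spherical points with small logarithmic energy}, J. Complexity \textbf{59} (2020), 101471. Numbering as in arXiv:1809.09416.

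\bibitem{BEL} C. Beltr\'an, U. Etayo and P. R. L\'opez-G\'omez, \emph{Low energy points on the sphere and the real projective plane}, J. Complexity \textbf{76} (2023); arXiv:2206.08086.

\bibitem{BEMO} C. Beltr\'an, U. Etayo, J. Marzo and J. Ortega-Cerd\`a, \emph{A sequence of polynomials with optimal condition number}, J. Amer. Math. Soc. \textbf{34} (2021), 219--244. Numbering as in arXiv:1903.01356.

\bibitem{BL} C. Beltr\'an and F. Lizarte, \emph{On the minimum value of the condition number of polynomials}, arXiv:2012.05138 (2020).

\bibitem{BS} L. B\'etermin and E. Sandier, \emph{Renormalized energy and asymptotic expansion of optimal logarithmic energy on the sphere}, Constr. Approx. \textbf{47} (2018), 39--74.

\bibitem{BHS} J. S. Brauchart, D. P. Hardin and E. B. Saff, \emph{The next-order term for optimal Riesz and logarithmic energy asymptotics on the sphere}, Contemp. Math. \textbf{578} (2012), 31--61.

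\bibitem{Kabra} R. Kabra, W. Dehaen, A. Karlova, M. Hamilton, J. Carreira, M. Ovsjanikov and J. T. Barron, \emph{A linear-time construction on $\Sph$ achieving a sublinear energy gap on Smale's seventh problem}, arXiv:2611.15783 (2026).

\bibitem{LG} P. R. L\'opez-G\'omez, \emph{Riesz 2-energy of the Diamond ensemble}, arXiv:2606.25938 (2026).

\bibitem{OAI} OpenAI, \emph{Triangular minimality for planar Coulomb renormalized energy}, preprint (2026), \url{https://github.com/openai/math}.

\bibitem{RSZ} E. A. Rakhmanov, E. B. Saff and Y. M. Zhou, \emph{Minimal discrete energy on the sphere}, Math. Res. Lett. \textbf{1} (1994), 647--662.

\bibitem{Smale} S. Smale, \emph{Mathematical problems for the next century}, Math. Intelligencer \textbf{20} (1998), no.~2, 7--15.

\end{thebibliography}

\end{document}
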